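\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hh}{\hat{\mathbb{H}}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title{Global Behavior of General Slit Löwner Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C35, 60H10, 60J67}
\keywords{Löwner equation, slit evolution, stochastic flows, SLE, terminal point}

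\begin{abstract}
The general slit Löwner chains of Ivanov, Tochin and Vasil'ev are driven by a pair of holomorphic vector fields $(b,\sigma)$. Any two pairs are known to describe the same hulls for a short time. We prove that a pair describes every slit, for all time, if and only if $b$ and $\sigma$ are nowhere parallel. We also prove that for every pair and every $\kappa>0$ the $(b,\sigma)$-$SLE_\kappa$ curve almost surely has a terminal point. An explicit condition, independent of $\kappa$, decides whether this is a fixed boundary point, a random boundary point or an interior point, and we identify its law.
\end{abstract}

\maketitle

\section{Introduction}

Löwner's differential equation \cite{Lo} encodes a growing slit by one real function. Schramm \cite{S} took this function to be a Brownian motion and obtained the random curves now called $SLE$. The chordal, radial and dipolar versions differ in the points which the conformal maps keep fixed, and these points tell the curve where to go.

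Ivanov, Tochin and Vasil'ev \cite{ITV} placed the three versions in one family, where no fixed points are required. If the hulls grow from $\infty$ in the upper half-plane $\HH$, their equation is
\[
 dG_t=-b(G_t)\,dt+\sigma(G_t)\circ du_t ,
\]
where $u_t$ is the driving function and
\begin{equation}\label{eq:pair}
 b(z)=2z^3+\dots,\qquad \sigma(z)=-z^2+\dots
\end{equation}
are real polynomials with arbitrary lower coefficients. Their correspondence theorem \cite[Theorem 7]{ITV} says that the hulls produced by one pair $(b,\sigma)$ are, after a change of time, produced by any other pair on some unspecified interval $[0,T_{\max})$. For $u_t=\sqrt\kappa B_t$ they show that, up to suitable stopping times, the law of the hulls is equivalent to that of radial $SLE_\kappa$. The hulls are therefore generated by a curve $\gamma(t)$, $0\le t<\infty$, called $(b,\sigma)$-$SLE_\kappa$. In their simulations some of these curves appear to stop at random interior points. Further comparisons and simulations are in Tochin's thesis \cite{T}, and couplings with the Gaussian free field are studied in \cite{IKV,TV}.

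Both comparison theorems of \cite{ITV} are local in time. Here we answer the corresponding global questions. For which pairs can one take $T_{\max}=\infty$? Does $\gamma(t)$ converge as $t\to\infty$, and where does it end?

The second question has been settled for the classical processes one at a time. Chordal $SLE$ was treated by Rohde and Schramm \cite{RS}, with \cite{LSW} for $\kappa=8$. Zhan \cite{Z1,Z2} treated dipolar $SLE$ with drift; for the hitting law without drift see also \cite{BBH}. Radial $SLE$ was treated by Lawler \cite{L2}, with quantitative estimates in \cite{FL}, and its versions with force points or a spiral by Miller and Sheffield \cite{MS} and by Huang, Peltola and Wu \cite{HPW}. Those of these processes which belong to the family \eqref{eq:pair} have a common zero of $b$ and $\sigma$. A generic pair has none, and we know of no earlier convergence result for such a pair.

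The paper has the following structure. Section~\ref{sec:prelim} fixes notation and states the known results that we use. In Section~\ref{sec:pairs} we introduce \emph{transversal} pairs, for which $b$ and $\sigma$ are nowhere parallel in $\HH$, and we divide all pairs into three types by the signs of $b$ and $b'$ at the zeros of $\sigma$.

In Section~\ref{sec:global} we prove that the correspondence theorem holds with $T_{\max}=\infty$ for all chains of slits exactly when the new pair is transversal (Theorem~\ref{th:global}). Every other pair fails to produce some slit.

Sections~\ref{sec:boundary} and~\ref{sec:terminal} contain our main result, Theorem~\ref{th:terminal}. For every pair and every $\kappa>0$ the limit $\gamma(\infty)$ exists almost surely. Depending on the type of the pair, it is a deterministic boundary point, a boundary point with an explicit density, or an interior point. In the last case it has a smooth density unless $b$ and $\sigma$ have a common zero in $\HH$. This confirms what the simulations of \cite{ITV} suggest.

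Since the target is not known in advance, we do not estimate the probability of moving away from it. We study instead the set $L$ of all limit points of $\gamma$, which is the image under $G_t^{-1}$ of an independent copy of itself. A martingale argument shows that $L$ meets the boundary in a bounded number of points. Their intensity is then a stationary measure of a one-dimensional diffusion, and so it can be identified. For two of the three types this leaves $L$ in a domain where $G_t^{-1}$ strictly contracts the hyperbolic metric, which forces $L$ to be a point. The third type needs an additional growth estimate.

Excluding boundary limit points first is also the strategy of \cite{RS}. The relation between limits of backward compositions and stationary measures is classical, see \cite{DF}. The Appendix collects the facts about one-dimensional diffusions that we need.

\section{Preliminaries}\label{sec:prelim}

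\subsection{General slit Löwner chains}
Put $\Rh=\RR\cup\{\infty\}$ and $\Hh=\HH\cup\Rh$. Closures are taken in $\Hh$. Our chart is obtained from the half-plane chart of \cite{ITV} by $z\mapsto-1/z$, which sends their field $\ell_n$ to $(-1)^nz^{1-n}$. Their normalized pairs thus become exactly the pairs \eqref{eq:pair}, and we call them simply \emph{pairs}. The complete vector fields are the real polynomials of degree at most two.

Let $\{h_s\}_{s\in\RR}$ be the group of Möbius maps generated by $\sigma$, and let $u_t$ be continuous and real, with $u_0=0$. The chain driven by $b$, $\sigma$ and $u_t$ is defined by
\begin{equation}\label{eq:chain}
 \partial_tg_t=-\big((h_{-u_t})_*b\big)\circ g_t,\qquad g_0(z)=z,\qquad G_t=h_{u_t}\circ g_t .
\end{equation}
We solve this equation on the Riemann sphere for every $z\in\mathbb C$, up to the time $T_z\le\infty$ at which the \emph{trajectory} $G_t(z)$ reaches $\infty$. Set
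\[
 D_t=\{z\in\HH:T_z>t\},\qquad K_t=\HH\setminus D_t,\qquad J_t=\{x\in\RR:T_x>t\},
\]
and $J_\infty=\bigcap_tJ_t$. The map $G_t$ takes $D_t$ conformally onto $\HH$, and the hull $K_t$ is nonempty for $t>0$ \cite[Theorem 3 and Lemma 1]{ITV}. We write $F_t=G_t^{-1}$. Thus $F_t(z)$ is the end of the \emph{reverse trajectory} of $z$, obtained by solving \eqref{eq:chain} backwards from time $t$.

A superscript $r$ marks the objects driven by $u_{r+\cdot}-u_r$. Then $G_{r+s}=G^r_s\circ G_r$, so the hulls increase strictly. We use the following uniqueness statement \cite[Theorem 8]{ITV}: if two chains with the same pair have hulls satisfying $\tilde K_{\lambda(t)}=K_t$ for all $t\ge0$, with $\lambda$ continuous and monotone, then $\lambda(t)\equiv t$.

\begin{lemma}\label{lem:real}
\textup{(a)} $J_t$ is an open interval, possibly empty, and $J_t=\RR\setminus\overline{K_t}$.

\textup{(b)} Let $q$ be a real zero of $\sigma$. If $b(q)=0$, then $q$ is a fixed point, and no other trajectory meets it. If $b(q)\ne0$, then a trajectory meets $q$ at most once, and crosses it in the direction of $-b(q)$. Reverse trajectories cross in the direction of $b(q)$.
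\end{lemma}

\begin{proof}
(a) Real trajectories keep their order, and $\{z:T_z>t\}$ is open. Hence $J_t$ is an open interval disjoint from $\overline{K_t}$. Suppose that $x\notin\overline{K_t}$ and $T=T_x\le t$. By reflection, the maps $G_s$, $s\le T$, extend meromorphically to a disk $U\ni x$ disjoint from $K_t$, continuously in $s$, and $G_T(x)=\infty$. So $G_s(U)$ contains a fixed neighborhood of $\infty$ for $s$ near $T$. But it is disjoint from the nonempty hull $K^s_{T-s}$, which shrinks to $\infty$ as $s\uparrow T$. This is a contradiction.

(b) Every $h_s$ fixes $q$. Thus $G_t(x)=q$ if and only if $g_t(x)=q$, and at such a time $\partial_tg_t(x)=-b(q)/h'_{u_t}(q)$, where $h'_{u_t}(q)>0$.
\end{proof}

If $u_t=\sqrt\kappa B_t$, with $B_t$ a standard Brownian motion, then
\begin{equation}\label{eq:forward}
 dG_t=-b(G_t)\,dt+\sqrt\kappa\,\sigma(G_t)\circ dB_t .
\end{equation}
Reversing the Brownian increments shows that, for each fixed $t$, the map $F_t$ has the same law as the time-$t$ map of the \emph{reverse flow}
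\begin{equation}\label{eq:reverse}
 d\Phi_t=b(\Phi_t)\,dt+\sqrt\kappa\,\sigma(\Phi_t)\circ dB_t .
\end{equation}

\subsection{Chordal chains}\label{subs:chordal}
Let $\phi_s$ solve $\partial_s\phi_s=2/(\phi_s-\xi_s)$, $\phi_0(\zeta)=\zeta$, with $\xi_0=0$. The hull at time $s$ lies in $\{\re\zeta\ge\min_{r\le s}\xi_r\}$, and for an absolute constant $c_0$
\begin{equation}\label{eq:chordalbounds}
 \im\phi_s^{-1}(\zeta)\ge\im\zeta,\qquad
 |\phi_s^{-1}(\zeta+\xi_s)-\zeta|\le c_0\big(\sqrt s+\max_{r\le s}|\xi_r|\big),
\end{equation}
see \cite[Chapters 3 and 4]{L1}. For chordal $SLE_\kappa$ the following statements hold almost surely.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Every $\phi_s^{-1}$ extends continuously to $\Hh$, and the hulls are generated by the continuous curve $\phi_s^{-1}(\xi_s)$. For $\kappa\le4$ this curve stays in $\HH$ for $s>0$ \cite{RS,LSW}.
\item\label{S2} Let $\kappa>4$ and fix a real $x\ne0$. At the first time when $x$ is in the closure of the hull, the boundary of the hull in $\HH$ is a crosscut. One of its endpoints is $x$ or lies beyond $x$, and the other is nonzero and has the opposite sign \cite[Proposition 1.1 and Theorem 1.1]{Z2}.
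\end{enumerate}

Applying \ref{S2} to all rational $x$, or \ref{S1} if $\kappa\le4$, we obtain a third almost sure statement.

\begin{enumerate}[label=(S\arabic*),start=3]
\item\label{S3} At every time, the closure of the evolution domain meets $\Rh$ only in the closure of the set of real points that have not been swallowed.
\end{enumerate}

\section{Transversal pairs of vector fields}\label{sec:pairs}

\begin{definition}
A pair is \emph{transversal} if $b(z)$ and $\sigma(z)$ are linearly independent over $\RR$ for every $z\in\HH$.
\end{definition}

The next statement is a case of the Hermite--Kakeya--Obreschkoff theorem on interlacing zeros. We include the short proof.

\begin{proposition}\label{prop:transversal}
For any pair, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the pair is transversal;
\item no polynomial $b-c\sigma$, $c\in\RR$, has a zero in $\HH$;
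\item either $\sigma$ has real zeros $q_-<q_+$ and $b(q_-)\ge0\ge b(q_+)$, or $\sigma$ has a double zero $q_-=q_+=q$ with $b(q)=0$ and $b'(q)\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Letting $c\to\infty$ and using Hurwitz's theorem, we see that $\sigma$ has no zero in $\HH$. The function $R=b/\sigma$ takes no real value in $\HH$ and equals $-2z+O(1)$ at infinity, so $\im R<0$ in $\HH$. Hence its finite poles are simple and have positive residues, which is (iii). Under (iii), the partial fraction expansion of $R$ gives $\im R<0$ in $\HH$, and (i) follows.
\end{proof}

\begin{definition}
A pair is of \emph{chordal type} if there is $p\in\RR$ with
\[
 \sigma(p)=b(p)=0,\qquad b'(p)\le0 .
\]
It is of \emph{dipolar type} if it is transversal and not of chordal type. All other pairs are of \emph{radial type}.
\end{definition}

The point $p$ is unique, because a cubic with positive leading coefficient has at most one real zero where its derivative is nonpositive. A pair of dipolar type has $q_-<q_+$. Here are the examples of \cite{ITV} in our chart; the fourth originates in \cite{IV}.

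\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $b$ & $\sigma$ & transversal & type\\ \hline
Chordal & $2z^3$ & $-z^2$ & yes & chordal\\
Dipolar & $2z^3-z/2$ & $-z^2+1/4$ & yes & dipolar\\
Radial & $2z^3+z/2$ & $-z^2-1/4$ & no & radial\\
$ABP$ & $2z^3$ & $-z^2-1/4$ & no & radial\\
Example 2 of \cite{ITV} & $2z^3+z/2$ & $-z^2$ & no & radial\\ \hline
\end{tabular}
\end{center}

\section{Global correspondence between slit Löwner chains}\label{sec:global}

By a \emph{slit} we mean a set $\Gamma(0,1]\subset\HH$, where $\Gamma:[0,1]\to\Hh$ is a Jordan arc with $\Gamma(0)=\infty$.

\begin{theorem}\label{th:global}
For a pair $(b,\sigma)$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the pair is transversal;
\item whenever the hulls $\tilde K_s$, $s>0$, of a chain driven by any pair $(\tilde b,\tilde\sigma)$ are slits, there are a $C^1$ function $\lambda$ on $[0,\infty)$, with $\lambda(0)=0$ and $\dot\lambda>0$, and a chain driven by $b$ and $\sigma$ on $[0,\lambda(\infty))$, such that $K_{\lambda(s)}=\tilde K_s$ for all $s\ge0$;
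\item every slit is a hull of some chain driven by $b$ and $\sigma$.
\end{enumerate}
For a transversal pair, the conclusion of \textup{(ii)} holds for arbitrary hulls on every interval $[0,s^*)$ on which their closures are disjoint from $[q_-,q_+]$.
\end{theorem}

\begin{proof}
\emph{Condition \textup{(i)} implies the last statement, and hence \textup{(ii)}.} By Lemma~\ref{lem:real}, we have $[q_-,q_+]\subset\tilde J_s$ for $s<s^*$. We shall choose affine automorphisms $M_s$ of $\HH$, with slope $a_s>0$ and continuous in $s$, and automorphisms $N_s$ of class $C^1$ in $s$. Both will be the identity at $s=0$, and the maps
\[
 H_s=M_s\circ\tilde G_s,\qquad k_s=N_s\circ\tilde g_s
\]
will satisfy $H_s=h_{v_s}\circ k_s$ for a continuous function $v_s$ with $v_0=0$.

Given such a choice, let $U_s$ be the velocity field of $k_s$, so that $\partial_sk_s=U_s\circ k_s$, and put $V_s=(h_{v_s})_*U_s$. By \eqref{eq:chain}, $V_s$ differs from $-(M_s)_*\tilde b$ by a complete field. It is therefore a real cubic with leading coefficient $-2a_s^{-2}$. We shall arrange that $\sigma$ divides $V_s+a_s^{-2}b$.

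Suppose first that $q_-<q_+$. Solve the system
\begin{equation}\label{eq:ode}
 \dot x_\pm=\frac{b(q_\pm)}{\tilde G_s'(x_\pm)}
 \left(\frac{\tilde G_s(x_+)-\tilde G_s(x_-)}{q_+-q_-}\right)^3,\qquad x_\pm(0)=q_\pm .
\end{equation}
The right-hand side is continuous in $s$, analytic in $(x_-,x_+)\in\tilde J_s^2$, and zero on the diagonal. By uniqueness, the solution never meets the diagonal. By Proposition~\ref{prop:transversal}, $x_-$ is nondecreasing and $x_+$ is nonincreasing. So the solution stays in $[q_-,q_+]^2$ and exists on all of $[0,s^*)$.

Define $M_s$ and $N_s$ by $H_s(x_\pm)=k_s(x_\pm)=q_\pm$ and $k_s'(x_-)=1$. The automorphism $H_s\circ k_s^{-1}$ fixes $q_\pm$, so it has the form $h_{v_s}$. The bracket in \eqref{eq:ode} equals $1/a_s$. Differentiating $k_s(x_\pm(s))=q_\pm$, we get
\[
 V_s(q_\pm)=-H_s'(x_\pm)\,\dot x_\pm=-a_s^{-2}\,b(q_\pm).
\]

Suppose now that $q_-=q_+=q$. Since $b'(q)\le0$, the function
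\[
 \alpha_s=\Big(1-2b'(q)\int_0^s\tilde G_r'(q)^2\,dr\Big)^{1/2}
\]
is positive on $[0,s^*)$. Define $M_s$ and $N_s$ by
\[
 H_s(q)=k_s(q)=q,\qquad H_s'(q)=k_s'(q)=\alpha_s,\qquad k_s''(q)=0 .
\]
Then $H_s\circ k_s^{-1}$ fixes $q$ with derivative $1$, so again it has the form $h_{v_s}$. Since $a_s=\alpha_s/\tilde G_s'(q)$, we get $V_s(q)=0=b(q)$ and $V_s'(q)=\dot\alpha_s/\alpha_s=-a_s^{-2}b'(q)$.

In both cases $V_s=-a_s^{-2}b+c_s\sigma$ with $c_s$ real and continuous. Put $w_s=\int_0^sc_r\,dr$. The velocity field of $h_{-w_s}\circ k_s$ is $-a_s^{-2}(h_{-v_s-w_s})_*b$. Therefore
\[
 \lambda(s)=\int_0^sa_r^{-2}\,dr,\qquad u_{\lambda(s)}=v_s+w_s,\qquad g_{\lambda(s)}=h_{-w_s}\circ k_s
\]
give a solution of \eqref{eq:chain} on $\tilde D_s$. It maps $\tilde D_s$ onto $\HH$, so $D_{\lambda(s)}=\tilde D_s$.

\emph{Condition \textup{(ii)} implies \textup{(iii)}.} Every slit is a hull of a chordal chain, see \cite{dMG}. If the driving function is kept constant afterwards, all the hulls of that chain are slits, and (ii) applies.

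\emph{Condition \textup{(iii)} implies \textup{(i)}.} If the pair is not transversal, then some $v=b-c\sigma$ has a zero $z_0\in\HH$. Take $u_t=ct$. Then $\partial_tG_t=-v(G_t)$, and $F_t$ is a semigroup fixing $z_0$. Near $\infty$, the function $\int_z^\infty dw/v(w)\sim1/(4z^2)$ increases at unit speed along trajectories. Hence exactly one orbit in $\HH$ runs into $\infty$, and $K_t=\gamma(0,t]$, where $\gamma(t)$ is the point $z$ of this orbit with $T_z=t$. By the Schwarz lemma, $\gamma(t+1)=F_t(\gamma(1))\to z_0$. Thus $\Gamma=\gamma(0,\infty)\cup\{z_0\}$ is a slit.

Suppose that $\Gamma=\tilde K_T$, $T<\infty$, for a chain driven by $b$ and $\sigma$. Its earlier hulls have simply connected complements, so they are initial arcs of $\Gamma$, and they grow strictly and continuously. Hence $\tilde K_{\lambda(t)}=K_t$ for a continuous increasing $\lambda:[0,\infty)\to[0,T)$. The uniqueness statement of Section~\ref{sec:prelim} gives $\lambda(t)\equiv t$, which is impossible.
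\end{proof}

\begin{remark*}
Some restriction on the hulls in (ii) is necessary. For a transversal pair, reverse trajectories never leave $[q_-,q_+]$, so $J_t$ is never empty. A radial chain may swallow the whole boundary.
\end{remark*}

\section{Geometry of the hulls near the boundary}\label{sec:boundary}

\subsection{A deterministic estimate}
For $x,y\in J_\infty$ put
\[
 \mathcal E(x,y)=\int_0^\infty\big(G_t(y)-G_t(x)\big)^2\,dt .
\]
We call a real point \emph{shielded} if it lies strictly between two points $x,y\in J_\infty$ with $\mathcal E(x,y)<\infty$.

\begin{lemma}\label{lem:lens}
A shielded point has a neighborhood in $\Hh$ on which $T_z=\infty$.
\end{lemma}

\begin{proof}
Let $X_t<Y_t$ and $Z_t$ be the trajectories of $x<y$ and of $z\in\HH$. Put
\[
 \psi_t=\pi-\arg\frac{Z_t-Y_t}{Z_t-X_t}\in(0,\pi).
\]
Then $1-\psi_t/\pi$ is the harmonic measure of $[X_t,Y_t]$ seen from $Z_t$, which is invariant under the maps $h_s$. So $\psi_t$ is differentiable, and its derivative may be computed as if the three points moved with velocity $-b$. This gives
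\[
 \dot\psi=\im\left(\frac{b(Z)-b(Y)}{Z-Y}-\frac{b(Z)-b(X)}{Z-X}\right)=2\,(Y-X)\im Z .
\]
The point $Z$ lies on a circular arc from $X$ to $Y$ of height $\frac12(Y-X)\tan(\psi/2)$. Hence $\dot\psi\le(Y-X)^2\psi$ as long as $\psi\le\pi/2$. If $\psi_0<\frac\pi2e^{-\mathcal E(x,y)}$, it follows that $Z_t$ stays in the half-disk with diameter $[X_t,Y_t]$, and so $T_z=\infty$. These points $z$, together with the interval $(x,y)$, form an open subset of $\Hh$.
\end{proof}

\subsection{Reduction to a chordal chain}
From now on $u_t=\sqrt\kappa B_t$ with $\kappa>0$. The next lemma is a chordal form of the comparison made in \cite{ITV}; see also \cite{SW,T}.

\begin{lemma}\label{lem:reduction}
Let $x\in\RR$, $X_t=G_t(x)$, $A_t=G_t'(x)$ and $\nu=\frac12(b''+\kappa\sigma')$. For $t<T_x$ put
\[
 \lambda(t)=\int_0^tA_s^2\,ds,\qquad W_t=\int_0^tA_s\big(\sqrt\kappa\,dB_s+\nu(X_s)\,ds\big).
\]
Then the chordal chain driven by $\xi_{\lambda(t)}=W_t$ satisfies
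\begin{equation}\label{eq:reduction}
 \phi_{\lambda(t)}\Big(\frac{-1}{z-x}\Big)=W_t-\frac{A_t}{G_t(z)-X_t},\qquad z\in D_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t=-A_t/(G_t(z)-X_t)$. Using \eqref{eq:forward} and the Taylor expansions of $b$ and $\sigma$ at $X_t$, we find
\[
 dY_t=\frac{2A_t^2}{Y_t}\,dt-\tfrac12A_t\,b''(X_t)\,dt-\sqrt\kappa A_t\circ dB_t=\frac{2\,d\lambda(t)}{Y_t}-dW_t .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Almost surely the following statements hold.

\textup{(a)} Every $F_t$ extends continuously to $\Hh$. The curve $\gamma(t)=F_t(\infty)$ is continuous and is not contained in $\Rh$.

\textup{(b)} The set $\Rh\cap\bigcap_t\overline{D_t}$ has at most four points outside the interior of $J_\infty$.
\end{lemma}

\begin{proof}
The function $\nu(X_t)$ is bounded up to the time $n\wedge\inf\{t:|X_t|\ge n\}$. By Girsanov's theorem and a change of time, the chordal chain of Lemma~\ref{lem:reduction} is, up to this time and under an equivalent measure, a stopped $SLE_\kappa$. So \ref{S1} and \ref{S3} hold for our chain for all $t<T_x$.

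In particular, (a) holds up to the stopping time $1\wedge\inf\{t:|G_t(0)|\ge1\}$. We restart the chain at this time and repeat, as in \cite[Corollary 3]{ITV}. The durations are positive, independent and identically distributed, so their sum diverges. This proves (a).

Taking all rational $x$ in \ref{S3}, we obtain
\begin{equation}\label{eq:closure}
 \overline{D_t}\cap\Rh=\overline{J_t}\qquad\text{whenever }J_t\ne\emptyset .
\end{equation}
Almost surely the same holds for the chains restarted at all rational times. If no $J_t$ is empty, then $\bigcap_t\overline{J_t}$ has at most two points outside the interior of $J_\infty$, and (b) follows.

Otherwise let $T$ be the first time with $J_T=\emptyset$. Choose a rational $r<T$ so close to $T$ that $J^r_{T-r}\ne\emptyset$. By \eqref{eq:closure}, a point $y\in\overline{D_T}\cap\Rh$ is an endpoint of $J_r$ or belongs to $J_r$. In the second case $G_r(y)$ belongs to $\overline{D^r_{T-r}}\cap\Rh=\overline{J^r_{T-r}}$, but not to $J^r_{T-r}$. Since $G_r$ is injective on $J_r$, there are at most four points $y$ in all.
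\end{proof}

\begin{remark*}
This comparison does not reach $t=\infty$. For example, if $\kappa\le4$ and $\sigma$ has no real zero, then $X_t$ is recurrent. Since $\nu$ has slope $6-\kappa$, we get $\int_0^\infty\nu(X_t)^2dt=\infty$, and the Girsanov densities tend to zero.
\end{remark*}

\subsection{Synchronization of boundary trajectories}
On each component $I$ of $\{x\in\RR:\sigma(x)\ne0\}$ define $\Lambda$, $S$ and $m$ by
\begin{equation}\label{eq:scale}
 \Lambda'=\frac{2b}{\kappa\sigma^2},\qquad S'=\frac{e^{\Lambda}}{|\sigma|},\qquad m=\frac{2e^{-\Lambda}}{\kappa|\sigma|}.
\end{equation}
These are the scale function $S$ and the speed density $m$ of the diffusion \eqref{eq:forward} on $I$, whose generator is $\mathcal Lf=m^{-1}(f'/S')'$. Facts \ref{A1}--\ref{A5} used below are listed in the Appendix.

\begin{proposition}\label{prop:sync}
Almost surely, all but at most five interior points of $J_\infty$ are shielded. A common real zero $q$ of $b$ and $\sigma$ with $b'(q)>0$ is almost surely shielded.
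\end{proposition}

\begin{proof}
Fix a component $I$ and points $x<y$ in $I$, with trajectories $X_t<Y_t$. Call $I$ \emph{ordinary} if $m$ is integrable near at least one of its ends. By \ref{A3}, unbounded components are ordinary. Let $\Omega$ be the event that both trajectories stay in $I$ for all $t\geq0$.

\medskip
\textbf{Claim 1.} If $I$ is ordinary, then $\int_0^\infty(Y_t-X_t)\,dt<\infty$ almost surely on $\Omega$.

There are a constant $c$ and a positive function $Q$ on $I$ with $Q'(w)=(c-w)\,m(w)$. Indeed, $|w|m(w)$ is integrable at $\pm\infty$ by \ref{A3}. If $I=\RR$, let $c=\int wm\big/\int m$ and $Q(w)=\int_w^\infty(v-c)m(v)\,dv$. Otherwise, by symmetry, we may assume that $I=(l,r)$ with $l$ finite and $m$ integrable near $r\le\infty$. Then we take $c=l$ and $Q(w)=\int_w^r(v-l)m(v)\,dv$.

Let $\Psi'=QS'$. Then $\Psi$ is increasing and $\mathcal L\Psi(w)=c-w$. Therefore
\[
 \Psi(Y_t)-\Psi(X_t)+\int_0^t(Y_s-X_s)\,ds
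\]
is a nonnegative local martingale until one of the trajectories leaves $I$. It has a finite limit, and the claim follows. (For the dipolar equation a bound of this kind holds deterministically, see \cite[Lemma 4.1]{Z2}.)

\medskip
\textbf{Claim 2.} If $I$ is ordinary, then $\mathcal E(x,y)<\infty$ almost surely on $\Omega$.

If both trajectories are bounded, this follows from Claim 1. So let $I$ be unbounded.

Suppose that $\kappa>4$. By \ref{A3}, $S$ is finite at an infinite end of $I$, and Feller's integral converges there. By \ref{A1}, $\PP(T_w<\infty)\to1$ as $|w|\to\infty$. The strong Markov property then shows that a trajectory which never explodes is almost surely bounded.

Suppose that $\kappa\le4$. The process $S(Y_t)-S(X_t)$ is also a nonnegative local martingale. On $\Omega$ it is therefore bounded and has finite quadratic variation, that is,
\begin{equation}\label{eq:qv}
 \int_0^\infty\big(e^{\Lambda(Y_t)}-e^{\Lambda(X_t)}\big)^2\,dt<\infty .
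\end{equation}
By \ref{A3}, $|(e^\Lambda)'(w)|\asymp|w|^{4/\kappa-1}$. So there is $M$ such that $|(e^\Lambda)'|$ is bounded away from zero on $I\cap\{|w|>M\}$. Also $|S(w)|\to\infty$ as $|w|\to\infty$. Since $S(Y_t)-S(X_t)$ is bounded, there is a random $M'$ such that at every time both points lie in $[-M',M']$, or both lie in $(M,\infty)$, or both lie in $(-\infty,-M)$. The times of the first kind contribute a finite amount to $\mathcal E(x,y)$ by Claim 1, and the others by \eqref{eq:qv}.

\medskip
\textbf{Claim 3.} If $I$ is not ordinary, then almost surely a trajectory from a given point which stays in $I$ converges exponentially fast to an end of $I$.

Here $I$ is bounded, and its ends are simple zeros of $\sigma$. The cubic $b$ cannot have multiple zeros at both ends, so $S$ is finite at one of them by \ref{A4}. By \ref{A1}, the trajectory converges to an end $q$ where $S$ is finite. Then $b(q)=0$ by \ref{A5}, and $b'(q)>0$ by \ref{A4}. The convergence is exponential by \ref{A5}.

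\medskip
By Lemma~\ref{lem:real}, the trajectory of a rational point of $J_\infty$ either is constant at a common zero of $b$ and $\sigma$, or eventually stays in one component. Label the point by this zero or this component. If the component is not ordinary, record also the end to which the trajectory converges. There are at most six labels. By Claims 2 and 3 and the Markov property at integer times, almost surely $\mathcal E(x,y)<\infty$ for all rational $x,y\in J_\infty$ with the same label. Six unshielded interior points of $J_\infty$ would separate seven rational points with distinct labels. This proves the first statement.

If $b(q)=\sigma(q)=0$ and $b'(q)>0$, then $S$ is finite on both sides of $q$ by \ref{A4}. By \ref{A1} and \ref{A5}, the trajectories of $q\pm\varepsilon$ both converge to $q$ exponentially fast with probability tending to $1$ as $\varepsilon\to0$. On this event $q$ is shielded.
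\end{proof}

\subsection{Limit points on the boundary}
Let
\[
 L=\bigcap_{t\ge0}\overline{\gamma[t,\infty)}.
\]
This is a nonempty compact subset of $\Hh$. For a finite stopping time $\tau$ we have $\gamma(\tau+s)=F_\tau(\gamma^\tau(s))$, and $F_\tau$ is continuous on $\Hh$. Hence
\begin{equation}\label{eq:stationary}
 L=F_\tau(L^\tau),\quad\text{where $L^\tau$ is independent of $F_\tau$ and has the law of $L$.}
\end{equation}

\begin{proposition}\label{prop:boundary}
Let $\mu(E)=\EE\,\#(L\cap\Rh\cap E)$. For a pair of radial type, $\mu=0$. For a pair of chordal type, $\mu$ is carried by $\{p\}$. For a pair of dipolar type, $\mu$ is a multiple of the measure $S'(x)\,dx$ on $(q_-,q_+)$.
\end{proposition}

\begin{proof}
By \eqref{eq:stationary}, $L\subset\overline{D_t}$ for all $t$. Since $G_t(F_t(z))=z$, the point $\gamma(t)=F_t(\infty)$ does not belong to $\{z:T_z>t\}$. So $L$ contains no shielded point, by Lemma~\ref{lem:lens}. Lemma~\ref{lem:local} and Proposition~\ref{prop:sync} now give $\#(L\cap\Rh)\le9$. Thus $\mu$ is finite.

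Let $P_t(y,\cdot)$ be the law of $F_t(y)$, $y\in\Hh$. This is a Feller kernel, because $F_t$ is continuous. Since $F_t(\HH)\subset\HH$, every point of $L\cap\Rh$ is the image of a point of $L^t\cap\Rh$. Hence $\mu\le\mu P_t$ by \eqref{eq:stationary}. The two measures have the same finite mass, so
\[
 \mu=\mu P_t .
\]
Let $C\subset\Rh$ be the support of $\mu$. The function $y\mapsto P_t(y,\Hh\setminus C)$ is lower semicontinuous and vanishes $\mu$-almost everywhere. So $P_t(y,C)=1$ for all $y\in C$ and $t\ge0$.

If $\infty$ belonged to $C$, the curve $\gamma$ would be contained in $\Rh$. Therefore $C$ is a compact subset of $\RR$. The diffusion \eqref{eq:reverse} started in $C$ lies in $C$ at all rational times before explosion, so it stays in $C$ forever. If $C$ meets a component $I$ of $\{\sigma\ne0\}$, then it contains $I$ by \ref{A1}, so $I$ is bounded. If $C$ contains a zero $q$ of $\sigma$ with $b(q)\ne0$, then it meets the component into which $b(q)$ points. This leaves two possibilities: $C$ consists of common zeros of $b$ and $\sigma$, or the pair is transversal and $C=[q_-,q_+]$ with $q_-<q_+$.

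Let $q\in C$ be a zero of $\sigma$. If $b(q)\ne0$, then by Lemma~\ref{lem:real} a reverse trajectory which stays in $C$ is not at $q$ at any positive time. Thus $\mu\{q\}=\mu P_t\{q\}=0$. If $b(q)=0$ and $b'(q)>0$, then $q$ is shielded, and again $\mu\{q\}=0$. So $\mu\{q\}>0$ only if the pair is of chordal type and $q=p$.

Finally, suppose that $\mu(I)>0$ for $I=(q_-,q_+)$. Then the pair is transversal, and reverse trajectories do not leave $I$. The measure $\mu|_IP_t$ is carried by $I$, has mass $\mu(I)$, and does not exceed $\mu$. Hence $\mu|_I$ is stationary, and by \ref{A2} it is a multiple of $S'(x)\,dx$. In particular, $S'$ is integrable on $I$. By \ref{A4} this excludes the chordal type, so the pair is of dipolar type.
\end{proof}

\section{The terminal point}\label{sec:terminal}

\begin{theorem}\label{th:terminal}
Let $(b,\sigma)$ be any pair and let $\kappa>0$. Almost surely the limit
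\[
 \gamma(\infty)=\lim_{t\to\infty}\gamma(t)
\]
of the $(b,\sigma)$-$SLE_\kappa$ curve exists, and $G_t^{-1}\to\gamma(\infty)$ locally uniformly in $\HH$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a pair of chordal type, $\gamma(\infty)=p$.
\item For a pair of dipolar type, $\gamma(\infty)\in(q_-,q_+)$, with density proportional to
\[
 \frac1{|\sigma(x)|}\exp\left(\frac2\kappa\int^x\frac{b(y)}{\sigma(y)^2}\,dy\right).
\]
\item For a pair of radial type, $\gamma(\infty)\in\HH$, and its law is the unique stationary distribution of the diffusion \eqref{eq:reverse} in $\HH$. If $b$ and $\sigma$ have a common zero in $\HH$, then $\gamma(\infty)$ is this zero. Otherwise $\gamma(\infty)$ has a $C^\infty$ density with respect to area.
\end{enumerate}
\end{theorem}

\begin{proof}
We divide the proof into four claims.

\medskip
\textbf{Claim 1.} For the radial and dipolar types, $L$ is a single point, which lies in $\HH$ and in $(q_-,q_+)$ respectively.

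For the radial type let $U=\HH$ and $L_*=L$. For the dipolar type let $U=\HH\cup(q_-,q_+)\cup(-\HH)$, and let $L_*$ be the union of $L$ and its complex conjugate. By Proposition~\ref{prop:boundary}, $L_*$ is almost surely a compact subset of $U$. In the dipolar case reverse trajectories do not leave $(q_-,q_+)$, so in both cases $F_1$ is a holomorphic self-map of $U$. It omits $K_1$, and $L_*=F_1(L^1_*)$.

By the Schwarz--Pick lemma and compactness, the hyperbolic diameters satisfy
\[
 \diam_UL_*\le\diam_UL^1_*<\infty,
\]
and the first inequality is strict unless $L^1_*$ is a point. The two diameters have the same law, so they are almost surely equal. Hence $L_*$ is a point. In the dipolar case this point is real, and its law is $\mu$. This also proves (ii).

\medskip
\textbf{Claim 2.} For the chordal type, $L=\{p\}$.

We pass to the chart $\zeta=-1/(z-p)$ and keep the names $F_t$ and $L$. By Proposition~\ref{prop:boundary}, $L$ is now a compact subset of $\Hh$ disjoint from $\RR$. Put $\rho(L)=\inf_{\zeta\in L}|\zeta|\in(0,\infty]$. We must show that $\rho(L)=\infty$.

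Apply Lemma~\ref{lem:reduction} with $x=p$, and write $\nu=\nu(p)$. Then $X_t\equiv p$ and
\[
 F_t(\zeta)=\phi_{\lambda(t)}^{-1}(A_t\zeta+W_t),\qquad
 A_t=\exp\big(-b'(p)\,t+\sqrt\kappa\,\sigma'(p)B_t\big).
\]
The Itô drift of $A_t$ is $\theta A_t$, where $\theta=-b'(p)+\frac\kappa2\sigma'(p)^2\ge0$.

\emph{The case $\theta>0$.} For $r>1$, the first time $\tau$ at which $A_\tau=r$ is finite. Optional stopping gives $\EE\int_0^\tau A_t\,dt\le r/\theta$, and hence $\EE\lambda(\tau)\le r^2/\theta$. By Doob's inequality, the variable
\[
 \Delta=c_0\Big(\sqrt{\lambda(\tau)}+\max_{t\le\tau}|W_t|\Big)
\]
satisfies $\EE\Delta\le c_1r$, with $c_1$ independent of $r$. On the event $\{\Delta\le Mr\}$, the bounds \eqref{eq:chordalbounds} give
\[
 |F_\tau(\zeta)|\ge r\max(\im\zeta,\,|\zeta|-M).
\]
The infimum $\delta_M(L)$ of this maximum over $L\setminus\{\infty\}$ is positive, possibly infinite, because $L$ is closed and disjoint from $\RR$. By \eqref{eq:stationary}, for every $n$,
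\[
 \PP\big(\rho(L)\le n\big)\le\frac{c_1}M+\PP\big(\delta_M(L)\le n/r\big).
\]
Let $r\to\infty$ and then $M\to\infty$.

\emph{The case $\theta=0$.} Now $A_t\equiv1$ and $W_t=\sqrt\kappa B_t+\nu t$. If $\nu=0$, the law of $\rho(L)$ is invariant under dilations, so $\rho(L)=\infty$. By symmetry it remains to treat $\nu>0$. Then $W_t$ is bounded below, and hence so is $\re\zeta$ on $L\setminus\{\infty\}$. In the present chart the reverse flow is
\[
 d\Phi_t=\Big(\nu-\frac2{\Phi_t}\Big)dt+\sqrt\kappa\,dB'_t .
\]
Take $B'$ independent of $L$. Then $\Phi_t(L)$ has the law of $L$, and $\Phi_t$ fixes $\infty$. So it suffices to show that $\Phi_t\to\infty$ uniformly on $L\setminus\{\infty\}$.

Put $\beta_t=\nu t/2+\sqrt\kappa B'_t$, which tends to $\infty$, and $M=1+4/\nu-\inf_t\beta_t$. While $\re\Phi_t\ge4/\nu$, the drift of $\re\Phi_t$ is at least $\nu/2$. Therefore $\re\zeta\ge M$ implies $\re\Phi_t(\zeta)\ge M+\beta_t$ for all $t$.

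On the rest of $L\setminus\{\infty\}$ the real part is bounded, so the imaginary part is bounded away from zero. Thus $\chi(\zeta)=\re\zeta+\nu^{-1}\log\im\zeta$ is bounded below there. We have $d\log\im\Phi_t=2|\Phi_t|^{-2}dt$ and
\[
 \frac2{|\Phi_t|}\le\frac\nu2+\frac2{\nu|\Phi_t|^2},
\]
so that $\chi(\Phi_t(\zeta))\ge\chi(\zeta)+\beta_t$. Since $\chi(\zeta)\le(1+1/\nu)|\zeta|$, the claim follows.

\medskip
Claims 1 and 2 show that $\gamma(\infty)$ exists. We return to the chart $z$.

\medskip
\textbf{Claim 3.} Almost surely $F_t\to\gamma(\infty)$ locally uniformly in $\HH$.

By Vitali's theorem it suffices to prove convergence at each fixed $z\in\HH$. Let $d$ be the spherical metric and let $\varepsilon>0$. The set $\eta=\gamma[0,\infty)\cap\HH$ contains a nondegenerate continuum. Consider
\[
 \delta=\inf_{f,a}\ \sup_{w\in\eta}d(f(w),a),
\]
where the infimum is over holomorphic maps $f:\HH\to\HH$ and points $a\in\Hh$ with $d(f(z),a)\ge\varepsilon$. By Montel's theorem and the identity theorem, $\delta>0$. Choose $\delta_0>0$ with $\PP(\delta\ge\delta_0)\ge1/2$.

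Let $\tau_n$ be the first time $t\ge n$ with $d(F_t(z),\gamma(t))\ge\varepsilon$. Apply the strong Markov property at $\tau_n$, with $f=F_{\tau_n}$ and $a=\gamma(\tau_n)$. This gives
\[
 \PP(\tau_n<\infty)\le2\,\PP\big(\diam_d\gamma[n,\infty)\ge\delta_0\big),
\]
and the right-hand side tends to zero.

\medskip
\textbf{Claim 4.} For the radial type, the law $\pi$ of $\gamma(\infty)$ is as stated in (iii).

By \eqref{eq:stationary}, $\pi$ is stationary for \eqref{eq:reverse}. By Claim 3, the law of $\Phi_t(z)$ tends to $\pi$ for every $z\in\HH$, so there is no other stationary distribution in $\HH$. A common zero of $b$ and $\sigma$ in $\HH$ is fixed by all $F_t$, and hence equals $\gamma(\infty)$.

Suppose there is no such zero. The measure $\pi$ is annihilated by the adjoint of the generator of \eqref{eq:reverse}. By Hörmander's theorem \cite{H}, it has a smooth density if $b$, $\sigma$ and their iterated brackets span $\mathbb C$ over $\RR$ at every $z\in\HH$.

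If $\sigma(z)=0$, then $b(z)\ne0$ and $[\sigma,b](z)=-\sigma'(z)b(z)$. Since $\sigma'(z)=-2i\im z$, these two vectors span.

If $\sigma(z)\ne0$, put $R=b/\sigma$. The $k$-fold bracket of $\sigma$ with $b$ equals $\sigma\cdot(\sigma\partial_z)^kR$. If all these vectors, $k\ge0$, are parallel to $\sigma$ at $z$, then $R(h_s(z))$ is real for all $s$. Let $\Gamma$ be the circle on the Riemann sphere which contains the orbit $\{h_s(z)\}$. Reflection in $\Gamma$ permutes the poles of $R$. It commutes with the maps $h_s$, so it also permutes the zeros of $\sigma$. The only pole of $R$ which is not a zero of $\sigma$ is $\infty$, and therefore $\infty\in\Gamma$. But then $\Gamma$ contains the orbit of $\infty$, a nondegenerate arc of $\Rh$. So $\Gamma=\Rh$, which contradicts $z\in\HH$.
\end{proof}

\begin{remark*}
Thus $ABP$ $SLE_\kappa$ ends at a random interior point with a smooth density, for every $\kappa>0$. For Example 2 of \cite{ITV}, Lemma~\ref{lem:reduction} with $x=0$ gives $\nu(0)=0$ and $\lambda(t)=1-e^{-t}$, so the curve is chordal $SLE_\kappa$ stopped at time $1$. In this case (iii) recovers the description of the law of the $SLE$ tip by Butkovsky, Margarint and Yuan \cite{BMY}, who also use the reverse flow and hypoellipticity. When $\sigma$ divides $b$, the density in (ii) is the one found in \cite{BBH,Z1}.
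\end{remark*}

\appendix
\section{Diffusions on the boundary}

Let $I$ be a component of $\{x\in\RR:\sigma(x)\ne0\}$, let $\Lambda$, $S$, $m$ be given by \eqref{eq:scale}, and let $X_t$ solve \eqref{eq:forward} from a given point of $I$. The first two facts are standard, see \cite[Section 5.5]{KS} and \cite[Chapter 23]{K}.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Before leaving $I$, the process visits any given point of $I$ with positive probability. Suppose that $S$ is finite at an end $e$ of $I$. Then, as $t$ increases to the possibly infinite exit time from $I$, the process tends to an end at which $S$ is finite. The probability that this end is $e$ tends to $1$ as $X_0\to e$. If moreover Feller's integral $\int^e|S(e)-S|\,m$ converges, then a path tending to $e$ reaches it in finite time.

\item\label{A2} If the diffusion \eqref{eq:reverse} never leaves $I$, then each of its finite stationary measures on $I$ is a multiple of its speed measure. Replacing $b$ by $-b$ in \eqref{eq:scale} shows that this speed measure is proportional to $S'(x)\,dx$.
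\end{enumerate}

The next two facts follow by integrating $\Lambda'$.

\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} As $|x|\to\infty$ we have $\Lambda'=4/(\kappa x)+O(x^{-2})$. Hence
\[
 e^\Lambda\asymp|x|^{4/\kappa},\qquad S'\asymp|x|^{4/\kappa-2},\qquad m\asymp|x|^{-4/\kappa-2}.
\]

\item\label{A4} Let $q$ be a simple zero of $\sigma$. If $b(q)\ne0$, then $\Lambda\sim c/(x-q)$ with $c\ne0$. If $b(q)=0$, then
\[
 e^\Lambda\asymp|x-q|^{2b'(q)/(\kappa\sigma'(q)^2)},
\]
and $S'$ is integrable near $q$ if and only if $b'(q)>0$. So on each side of $q$ exactly one of $S'$ and $m$ is integrable, unless $b(q)=b'(q)=0$, in which case neither is. If $q$ is a double zero of $\sigma$ and $b(q)=0<b'(q)$, then $\Lambda\sim-b'(q)/(\kappa(x-q)^2)$, and $S'$ is integrable on both sides of $q$.
\end{enumerate}

The last fact gives the rate of convergence.

\begin{enumerate}[label=(A\arabic*),start=5]
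\item\label{A5} Almost surely, if $X_t$ tends to a zero $q$ of $\sigma$ as $t\to\infty$, then $b(q)=0$ and $t^{-1}\log|X_t-q|\to-b'(q)$.
\end{enumerate}

Indeed, on this event the Itô drift $-b+\frac\kappa2\sigma\sigma'$ of $X_t$ tends to $-b(q)$, and the martingale part is $o(t)$. So $X_t/t\to-b(q)$, which forces $b(q)=0$. Then $X_t$ never equals $q$, and
\[
 d\log|X_t-q|=\Big(-\frac{b(X_t)}{X_t-q}-\frac\kappa2\,\sigma(X_t)\Big)dt+\sqrt\kappa\,\frac{\sigma(X_t)}{X_t-q}\,dB_t .
\]
The drift tends to $-b'(q)$, and the martingale part is again $o(t)$.

\begin{thebibliography}{99}

\bibitem{BBH} M. Bauer, D. Bernard, J. Houdayer, \emph{Dipolar stochastic Loewner evolutions}, J. Stat. Mech. (2005), P03001.

\bibitem{BMY} O. Butkovsky, V. Margarint, Y. Yuan, \emph{Law of the SLE tip}, arXiv:2110.11247.

\bibitem{dMG} A. del Monaco, P. Gumenyuk, \emph{Chordal Loewner equation}, arXiv:1302.0898.

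\bibitem{DF} P. Diaconis, D. Freedman, \emph{Iterated random functions}, SIAM Rev. 41 (1999), 45--76.

\bibitem{FL} L. S. Field, G. F. Lawler, \emph{Escape probability and transience for SLE}, arXiv:1407.3314.

\bibitem{H} L. Hörmander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{HPW} C. Huang, E. Peltola, H. Wu, \emph{Multiradial SLE with spiral: resampling property and boundary perturbation}, arXiv:2509.22045.

\bibitem{IKV} G. Ivanov, N.-G. Kang, A. Vasil'ev, \emph{Slit holomorphic stochastic flows and Gaussian free field}, arXiv:1508.03160.

\bibitem{ITV} G. Ivanov, A. Tochin, A. Vasil'ev, \emph{General slit Löwner chains}, arXiv:1404.1253.

\bibitem{IV} G. Ivanov, A. Vasil'ev, \emph{Löwner evolution driven by a stochastic boundary point}, arXiv:1201.1358.

\bibitem{K} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

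\bibitem{KS} I. Karatzas, S. E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem{L1} G. F. Lawler, \emph{Conformally invariant processes in the plane}, Amer. Math. Soc., 2005.

\bibitem{L2} G. F. Lawler, \emph{Continuity of radial and two-sided radial $SLE_\kappa$ at the terminal point}, arXiv:1104.1620.

\bibitem{LSW} G. F. Lawler, O. Schramm, W. Werner, \emph{Conformal invariance of planar loop-erased random walks and uniform spanning trees}, Ann. Probab. 32 (2004), 939--995.

\bibitem{Lo} K. Löwner, \emph{Untersuchungen über schlichte konforme Abbildungen des Einheitskreises. I}, Math. Ann. 89 (1923), 103--121.

\bibitem{MS} J. Miller, S. Sheffield, \emph{Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees}, Probab. Theory Related Fields 169 (2017), 729--869.

\bibitem{RS} S. Rohde, O. Schramm, \emph{Basic properties of SLE}, Ann. of Math. 161 (2005), 883--924.

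\bibitem{S} O. Schramm, \emph{Scaling limits of loop-erased random walks and uniform spanning trees}, Israel J. Math. 118 (2000), 221--288.

\bibitem{SW} O. Schramm, D. B. Wilson, \emph{SLE coordinate changes}, New York J. Math. 11 (2005), 659--669.

\bibitem{T} A. Tochin, \emph{General slit stochastic Löwner evolution and conformal field theory}, PhD thesis, University of Bergen, 2015, arXiv:1510.04123.

\bibitem{TV} A. Tochin, A. Vasil'ev, \emph{Coupling of Gaussian free field with general slit SLE}, arXiv:1506.06861.

\bibitem{Z1} D. Zhan, \emph{Duality of chordal SLE}, Invent. Math. 174 (2008), 309--353.

\bibitem{Z2} D. Zhan, \emph{Duality of chordal SLE, II}, Ann. Inst. Henri Poincaré Probab. Stat. 46 (2010), 740--759; numbering as in arXiv:0803.2223.

\end{thebibliography}
\end{document}
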